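# Infinitely many cluster structures on one affine variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a normal affine fivefold whose coordinate ring is the upper cluster algebra of infinitely many pairwise mutation-inequivalent quivers. Its smooth locus is a log Calabi–Yau variety with infinitely many cluster structures, even up to automorphisms. We also construct a 73-dimensional Jacobian algebra whose support τ-tilting exchange graph has infinitely many connected components. This answers a question of Terland.

## 1. Introduction

A *cluster structure* on an affine variety is a mutation class of seeds whose upper cluster algebra is the coordinate ring. We ask how many cluster structures one variety can have, and how many components the exchange graph of one algebra can have.

**Known results.** Zhou [Zh] constructed a log Calabi–Yau variety with two inequivalent cluster structures. They come from the positive and negative cluster complexes of the Markov quiver, and both have the Markov quiver as their mutable part. Zhou asked for examples with further subfans of the scattering diagram giving further cluster structures [Zh, §1.3]. We recall the finiteness of the number of structures being conjectured by A. Corti, but have not been able to confirm a printed statement.

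Plamondon [Pl, Example 4.3] showed that the cluster-tilting graph of the Markov quiver is disconnected. Yurikusa [Yu] showed that once-punctured closed surfaces give exactly two components. Terland [Te] obtained $2^k$ components by taking products, found a connected algebra with at least four, and asked whether infinitely many can occur. He and Le [HL] proved that a connected surface rigid algebra has at most two components. Two occur exactly when the algebra is non-local and weakly symmetric with Cartan matrix of rank one.

To our knowledge, no example with infinitely many structures or components was known.

**New results.** We work over $\mathbb C$, without frozen variables. Write $b_{ij}$ for the signed number of arrows $i\to j$. For $p,q\ge1$ and $c\in\mathbb Z$, let $Q(p,q;c)$ be the quiver on $\{1,2,3,u,w\}$ with
$$b_{12}=b_{23}=b_{31}=2,\qquad b_{ui}=p,\quad b_{iw}=q\quad(i=1,2,3),\qquad b_{wu}=c.$$
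Put
$$Q_*=Q(2,2;-2),\qquad Q_m=Q(4m+2,\,4m-2;\,288m^2-74)\quad(m\ge2).$$

**Theorem A.** *Let $\mathcal U$ be the upper cluster algebra of $Q_*$, and let $V=\operatorname{Spec}\mathcal U$.*

1. *$V$ is a normal affine variety of dimension five.*
2. *For every $m\ge2$, $\mathcal U$ is also the upper cluster algebra of a seed with quiver $Q_m$.*
3. *For $m\ne m'$, $Q_m$ is mutation equivalent neither to $Q_{m'}$ nor to its opposite.*
4. *The cluster tori of all these structures are open in $V$. Up to scalars, their logarithmic volume forms are restrictions of one volume form, which makes the smooth locus of $V$ log Calabi–Yau. For $m\neq m'$, no automorphism of $V$ takes a torus of the $m$-th structure to a torus of the $m'$-th.*

**Theorem B.** *Let $(Q,W)$ be a quiver with potential whose Jacobian algebra $J$ is finite-dimensional, non-local and weakly symmetric, with Cartan matrix of rank one. Add a source $u$ with one arrow to each vertex of $Q$. Let $A$ be the new Jacobian algebra, and let $T$ be the canonical cluster-tilting object of the new cluster category.*

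*Then the objects $T[k]$, $k\in\mathbb Z$, lie in pairwise distinct components of the cluster-tilting graph. Hence the support τ-tilting exchange graph of $A$ has infinitely many components.*

The Markov quiver gives a connected algebra $A$ of dimension $73$ with four simple modules.

**The idea.** He and Le separate their two components by a sign coming from the rank-one Cartan form. In their setting this happens only at the top level: the completion graph of every nonzero τ-rigid pair is connected. We instead place such a two-component piece inside a *proper face* of a larger exchange graph. Passing from one component of that face to the other is a new kind of mutation. Alternating it with ordinary mutations outside the face produces infinitely many components.

Section 3 carries this out for seeds by explicit formulas, without scattering diagrams. Section 6 applies the He–Le sign directly.

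Mutation of seeds always means Fomin–Zelevinsky mutation. We make no claim about the more general mutations of [Co], or about quivers with reddening sequences.

## 2. Conventions and quoted results

The *weight* of the edge $ij$ is $|b_{ij}|$. A *Markov triangle* is an oriented triangle with weights $(2,2,2)$. Subquivers are full, and $[a]_+=\max(a,0)$.

Call a quiver *admissible* if $b_{ij}\equiv2\pmod 4$ for all $i\ne j$. Mutation preserves this property, and $Q_*$ and all $Q_m$ are admissible.

**Upper bounds.** Let $\Sigma$ be a seed with cluster $(x_j)$ and exchange relations $x_kx_k^*=E_k$. Let $L_0$ be the Laurent ring of its cluster, and $L_k$ that of $\mu_k\Sigma$. The upper bound is $\mathcal U(\Sigma)=L_0\cap\bigcap_kL_k$.

* **(U1)** $L_0\cap L_k=\mathbb C[x_k,x_k^*,x_j^{\pm1}\ (j\ne k)]$ [BFZ, Lemma 4.1].
* **(U2)** If the binomials $E_k$ are pairwise coprime in every seed of the mutation class, then all its upper bounds equal the upper cluster algebra [BFZ, Theorem 1.5, Corollary 1.7].

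The hypothesis of (U2) holds for admissible quivers. Indeed, the Newton polytope of an irreducible factor of $E_i$ is a segment parallel to the $i$-th column of the exchange matrix. So this factor involves $x_j$ for each $j\ne i$, whereas $E_j$ does not.

**c-vectors.** Let $\omega(e_i,e_j)=b_{ij}$ be the skew form of an initial quiver. The c-vectors start as $\mathbf c_j=e_j$.

* **(C1)** Each c-vector is nonzero, and is either nonnegative or nonpositive [DWZ]. If $\mathbf c_k$ has sign $\epsilon$, mutation at $k$ replaces $\mathbf c_k$ by $-\mathbf c_k$, and $\mathbf c_j$ by $\mathbf c_j+[\epsilon b_{kj}]_+\mathbf c_k$ for $j\ne k$. The current exchange matrix is always $(\omega(\mathbf c_i,\mathbf c_j))$ [NZ].
* **(C2)** If all c-vectors are nonnegative, they are a permutation of the $e_j$ [BDP, Proposition 2.10].

Call a quiver *reddenable* if some mutation sequence makes all c-vectors nonpositive.

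* **(R)** Being reddenable is preserved by mutation and by passing to subquivers [M2], and by adjoining a source or a sink [CL]. In particular, mutation-acyclic quivers are reddenable.

## 3. Mutation at a Markov triangle

Let $\Sigma$ be a seed with quiver $Q(p,q;c)$ and cluster $(x_1,x_2,x_3,x_u,x_w)$. Indices $i\in\{1,2,3\}$ are read modulo $3$. Put
$$\alpha=x_u^p,\qquad\beta=x_w^q,\qquad\Delta=\alpha^3-\beta^3,\qquad X=x_1x_2x_3.$$
The exchange relations are
$$x_ix_i^*=\alpha x_{i-1}^2+\beta x_{i+1}^2,\quad x_ux_u^*=x_w^{[-c]_+}(x_w^c+X^p),\quad x_wx_w^*=x_u^{[-c]_+}(x_u^c+X^q).$$
Define
$$\ell_i=\frac{\alpha^2x_{i+1}^2+\beta^2x_{i-1}^2+\alpha\beta x_i^2}{x_{i-1}x_{i+1}},\qquad y_i=\frac{\Delta^2+\alpha\beta\ell_i^2}{x_i}.\tag{1}$$

Let $\Sigma'$ consist of $(y_1,y_2,y_3,x_u,x_w)$ and the quiver with
$$b_{12}=b_{23}=b_{31}=2,\qquad b_{wi}=q,\quad b_{iu}=p,\qquad b_{uw}=c':=18pq-c.$$
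This quiver is $Q(q,p;c')$ with the names $u,w$ exchanged.

**Theorem 3.1.** *$\Sigma'$ is a seed, $\Sigma''=\Sigma$, and $\mathcal U(\Sigma')=\mathcal U(\Sigma)$.*

With $u,w$ frozen, this construction is modelled on Zhou's second cluster structure. Here $u$ and $w$ remain mutable.

*Proof.* **Step 1: the construction is an involution.** From (1),
$$\ell_{i-1}x_{i+1}=\alpha^2x_i+\beta x_i^*,\qquad \ell_{i+1}x_{i-1}=\beta^2x_i+\alpha x_i^*.\tag{2}$$
Eliminating $x_i^*$ gives $Mx=0$, where $x=(x_1,x_2,x_3)^t$ and
$$M=M(\alpha,\beta;\ell)=\begin{pmatrix}\Delta&-\alpha\ell_3&\beta\ell_2\\ \beta\ell_3&\Delta&-\alpha\ell_1\\-\alpha\ell_2&\beta\ell_1&\Delta\end{pmatrix}.$$
The principal $2\times2$ minors are $x_iy_i\ne0$. So $M$ has rank two, and
$$\operatorname{adj}M=x\,y^t,\qquad y^tM=0.\tag{3}$$

Since $-M^t=M(\beta,\alpha;\ell)$, we obtain $M(\beta,\alpha;\ell)\,y=0$. Regard this as a linear system for $\ell_1,\ell_2,\ell_3$. Its determinant is $\pm\Delta y_1y_2y_3\ne0$. By the computation above, with $(x,\alpha,\beta)$ replaced by $(y,\beta,\alpha)$, its unique solution is
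$$\ell_i=\frac{\beta^2y_{i+1}^2+\alpha^2y_{i-1}^2+\alpha\beta y_i^2}{y_{i-1}y_{i+1}}.\tag{4}$$
Thus $x_i=(\Delta^2+\alpha\beta\ell_i^2)/y_i$ is a rational function of the new variables. It follows that $\Sigma'$ is a seed and $\Sigma''=\Sigma$. Applying (2) to $\Sigma'$ gives
$$\ell_{i-1}y_{i+1}=\beta^2y_i+\alpha y_i^*.\tag{5}$$

**Step 2: reduction to valuation rings.** By Step 1, it suffices to prove $\mathcal U(\Sigma')\subseteq\mathcal U(\Sigma)$.

Call a subring $\mathcal O$ of the ambient field *adapted* to a seed if, for some $k$, it contains the $k$-th cluster variable and its mutation, and the other four cluster variables are units of $\mathcal O$. By (U1), such a ring contains the upper bound of that seed.

The ring $\mathcal U(\Sigma)$ is the intersection of the localizations $(\mathcal O,\mathfrak m)$ of its six Laurent rings at primes of height one. Each such $\mathcal O$ is adapted to $\Sigma$, and its residue field has transcendence degree four. We show that $\mathcal O$ is adapted to $\Sigma'$.

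**Step 3: the case where $x_u,x_w$ are units.** At most one of $x_1,x_2,x_3$ is a non-unit, and all $x_i^*$ lie in $\mathcal O$. By (1) and (2), all $\ell_i$ lie in $\mathcal O$. By (3) and (5), so do all $y_i$ and $y_i^*$. It remains to see that at most one $y_i$ lies in $\mathfrak m$.

If two do, then all three do, by (4). By (3), $M$ then has rank at most one modulo $\mathfrak m$. Comparing the products along its three cyclic diagonals gives
$$\Delta^3\equiv-\alpha^3\ell_1\ell_2\ell_3\equiv\beta^3\ell_1\ell_2\ell_3\pmod{\mathfrak m}.$$
Hence $(\alpha^3+\beta^3)\Delta^3\equiv0$, so $x_u^{6p}\equiv x_w^{6q}$. The residues of $x_u,x_w$ therefore generate a field of transcendence degree at most one.

The residues of the $\ell_i$ are algebraic over this field, since $\alpha\beta\ell_i^2\equiv-\Delta^2$. The residues of the $x_i$ satisfy the nonzero equation
$$\alpha^2x_1^2+\beta^2x_2^2+\alpha\beta x_3^2=\ell_3x_1x_2.$$
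By (2), all these residues together generate $\mathcal O/\mathfrak m$. So its transcendence degree is at most three, a contradiction.

**Step 4: the case where $x_u$ or $x_w$ is a non-unit.** Suppose $x_u\in\mathfrak m$. Then $x_1,x_2,x_3,x_w$ are units, and $x_w^c+X^p\in x_u\mathcal O$. By (1),
$$y_i\equiv\beta^6/x_i\pmod{x_u\mathcal O},$$
so the $y_i$ are units. Up to a unit, the exchange binomial of $\Sigma'$ at $u$ is
$$(y_1y_2y_3)^p+x_w^{c'}\equiv x_w^{18pq}X^{-p}+x_w^{c'}=x_w^{c'}X^{-p}(x_w^c+X^p)\equiv0\pmod{x_u\mathcal O}.$$
Thus the mutation of $x_u$ in $\Sigma'$ lies in $\mathcal O$, and $\mathcal O$ is adapted to $\Sigma'$.

If $x_w\in\mathfrak m$, then $y_i\equiv\alpha^6/x_i\pmod{x_w\mathcal O}$. The same calculation applies with $(u,p)$ and $(w,q)$ exchanged. ∎

## 4. Separating the mutation classes

We show that a mutation sequence which leaves an explicit family of quivers never meets a Markov triangle again. Warkentin's forks [Wa] do not suffice for this, because vortices in the sense of [FN] occur. We extend his argument using c-vectors.

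### 4.1 Two lemmas

The first lemma is known; see [BBH, Se].

**Lemma 4.1.** *In a reddenable quiver, every oriented triangle with weights $a,b,h\ge2$ satisfies $a^2+b^2+h^2-abh>4$.*

*Proof.* By (R), we may assume that the quiver is the triangle. Suppose $K=a^2+b^2+h^2-abh\le4$.

Mutation at the vertex opposite $h$ replaces $h$ by $h'=ab-h$ and preserves $K$. We have $hh'=a^2+b^2-K>0$, and $h'=1$ would give $K\ge5$. So the triangle stays oriented, with weights at least two, under all mutations.

Let $d_i$ be the weight opposite $i$. By (C1), mutation preserves $\sum_i d_i\mathbf c_i$. This vector is initially positive, so the c-vectors never all become nonpositive. ∎

**Lemma 4.2.** *Let $Q$ be an admissible quiver on $H\sqcup\{s,t\}$. Suppose $\xi_j=b_{sj}>0$ and $\eta_j=b_{jt}>0$ for all $j\in H$. Let $Q'$ be obtained by mutations in $H$, and put $\kappa=b'_{st}-b_{st}$. If $Q'\not\cong Q$, then*
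$$\kappa\ge2\min_j\xi_j\qquad\text{and}\qquad\kappa\ge2\min_j\eta_j.$$
*Moreover, $Q'$ has an arrow from $H$ to $s$ and an arrow from $t$ to $H$.*

*Proof.* Take c-vectors with respect to $Q$. By induction using (C1):

* $\mathbf c_j\in\mathbb Z^H$ for $j\in H$;
* $\mathbf c_s=e_s$, because the entry $b_{sk}=\xi\cdot\mathbf c_k$ always has the sign of $\mathbf c_k$;
* $\mathbf c_t=e_t+n$ with $n\in2\mathbb Z^H$.

Sign-coherence gives $n\ge0$, and $\kappa=\xi\cdot n$.

Suppose $n=0$. If $\mathbf c_j\le0$ for some $j\in H$, then $b'_{jt}=\eta\cdot\mathbf c_j<0$. A further mutation at $j$ would replace $\mathbf c_t$ by $e_t+|b'_{jt}|\mathbf c_j$, which is not sign-coherent. So all c-vectors are nonnegative, and $Q'\cong Q$ by (C1) and (C2).

Hence $n\ne0$ and $\kappa\ge2\min\xi_j$. Also, by (C2), some $\mathbf c_j$ with $j\in H$ is nonpositive. Then $b'_{sj}<0$. Applying these conclusions to the opposite quiver gives the remaining two. ∎

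### 4.2 Generalized forks

In this subsection, quivers are admissible and have five vertices unless stated otherwise. Say that a vertex *splits* a quiver if its in-neighbours and its out-neighbours each form a nonempty reddenable subquiver.

* A splitting vertex $v$ is an *exit* if, in every oriented triangle through $v$, the weight opposite $v$ is strictly less than the maximum of the other two weights.
* A pair $(Q,r)$ is a *generalized fork* if $r$ splits $Q$ and
$$b_{ji}>\max(b_{ir},b_{rj})\quad\text{whenever } i\to r\to j.\tag{6}$$

If $v$ is an exit of $Q$, then $(\mu_vQ,v)$ is a generalized fork. Indeed, mutation exchanges the two neighbourhoods of $v$ without changing them. For a path $i\to v\to j$ with weights $a,b\geq 2$, we have $b_{ij}>-\max(a,b)$. So the new entry $ab+b_{ij}$ exceeds $\max(a,b)$.

**Proposition 4.3.** *Let $(Q,r)$ be a generalized fork. Consider a mutation sequence starting at $Q$, whose first step is not at $r$ and whose quivers are pairwise non-isomorphic. None of its quivers contains a Markov triangle.*

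*Proof.* By (6), an oriented triangle through $r$ has a unique heaviest edge, opposite $r$. Any other oriented triangle lies in one neighbourhood of $r$. So $Q$ has no Markov triangle, by Lemma 4.1. We continue by induction on the length of the sequence, which never uses the same vertex twice in a row.

*Case 1: both neighbourhoods of $r$ are acyclic.* Then $Q\setminus r$ is acyclic. We show that every $k\ne r$ is an exit, so that induction applies after the first step.

The vertex $k$ lies on an oriented triangle. All such triangles contain $r$, so their unique heaviest edge is incident with $k$.

Suppose $r\to k$. The out-neighbourhood of $k$ omits $r$, so it is acyclic. By (6), every in-neighbour of $r$ is an out-neighbour of $k$. Hence $r$ is a source in the in-neighbourhood of $k$, which is therefore also acyclic. The case $k\to r$ is symmetric.

*Case 2: one neighbourhood $H$ of $r$ is an oriented triangle.* Name the other two vertices so that
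$$s\to H\to t\to s,\qquad r\in\{s,t\},$$
and put $\gamma=b_{ts}>0$. In the notation of Lemma 4.2, (6) says that either all $\xi_j$ or all $\eta_j$ exceed $\gamma$.

The vertex of $\{s,t\}$ other than $r$ is an exit. Its neighbourhoods are $H$ and $\{r\}$, and every oriented triangle through it contains $r$. If the sequence starts there, induction applies.

Otherwise the sequence starts with a run of mutations in $H$. Let $Q'\neq Q$ be any quiver of this run. We claim that both $s$ and $t$ are exits of $Q'$. Lemma 4.2 gives $\kappa>2\gamma$, so
$$b'_{st}=\kappa-\gamma>\kappa/2>0.\tag{7}$$
Together with the last assertion of that lemma, this shows that $s$ and $t$ each have in-neighbours and out-neighbours.

Fix $v\in\{s,t\}$. Delete the arrows between $s$ and $t$ in $Q$, and multiply all weights at $v$ by an integer $\lambda\ge1$. The resulting auxiliary quiver is reddenable by (R), since it is $H$ with a source and a sink adjoined. Apply to it the mutations leading to $Q'$, and call the result $Q'_\lambda$.

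The quiver $Q'_1$ differs from $Q'$ only in having $b_{st}=\kappa$. The quiver $Q'_\lambda$ is $Q'_1$ with the weights at $v$ multiplied by $\lambda$. In particular, $Q'\setminus v=Q'_1\setminus v$ is reddenable, so $v$ splits $Q'$.

Consider an oriented triangle of $Q'$ through $v$. By (7), it is also oriented in $Q'_1$. Let its weights there be $a\ge b$ at $v$ and $h$ opposite $v$. Lemma 4.1 for $Q'_\lambda$ gives
$$\lambda^2(a^2+b^2-abh)+h^2>4\qquad\text{for all }\lambda\ge1.$$
Thus $h\le a/b+b/a$. Equality would force $a=b$ and $h=2$, contradicting the displayed inequality. Hence $h<a/2+1$, and $h\le a/2$ because $a$ is even.

By (7), the edge of weight $a$ in $Q'_1$ has weight greater than $a/2$ in $Q'$. The weight $h$ is the same in both quivers. This proves the claim.

It follows that $Q'$ has no Markov triangle through $s$ or $t$. Its subquiver on $H$ is reddenable, so it is not a Markov triangle either. If the sequence continues beyond the run, its next step is at an exit, and induction applies. ∎

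### 4.3 Mutations inside the Markov triangle

**Lemma 4.4.** *Let $Q(p,q;c)$ be admissible. Suppose $p,q\ge6$ and*
$$|c-\kappa pq|>5\max(p,q)\qquad\text{for }\kappa=1,4,9.\tag{8}$$
*Apply a nonempty sequence of mutations in $\{1,2,3\}$ with no immediate repetition. In the resulting quiver, $\{1,2,3\}$ is a Markov triangle, each of $u,w$ has arrows both to and from it, and both $u$ and $w$ are exits.*

*Proof.* The triangle remains Markov. Write
$$b_{ui}=pz_i,\qquad b_{wi}=qz'_i,\qquad b_{wu}=c-\kappa pq.$$
List the coordinates of $z,z'$ in the order $(k^-,k,k^+)$, where $k$ is the last mutated vertex and $k^-\to k\to k^+$.

The next mutation is at $k^-$ or at $k^+$. It acts on each of $z,z'$ by, respectively,
$$\mathsf L(e,f,g)=(f+2[e]_+,\,-e,\,g-2[-e]_+),$$
$$\mathsf R(e,f,g)=(e+2[g]_+,\,-g,\,f-2[-g]_+).$$
Mutation at $i$ adds $[z_i]_+[-z'_i]_+-[-z_i]_+[z'_i]_+$ to $\kappa$.

Only the following states occur. Here $n\ge1$, and $a,d$ are odd and positive.

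| state | $z$ | $z'$ | $\kappa$ |
|---|---|---|---|
| $\mathrm I$ | $(3,-1,1)$ | $(-1,1,-3)$ | $1$ |
| $\mathrm{II}_n$ | $(2n+3,\,-2n-1,\,1)$ | $(2n-1,\,3-2n,\,-5)$ | $4$ |
| $\mathrm{II}'_n$ | $(5,\,2n-3,\,1-2n)$ | $(-1,\,2n+1,\,-2n-3)$ | $4$ |
| $\mathrm{III}_{a,d}$ | $(a+6,\,d-a-3,\,-d)$ | $(a,\,d-a+3,\,-d-6)$ | $9$ |

Indeed, the first mutation gives state $\mathrm I$, and substitution gives these transitions.

| state | after $\mathsf L$ | after $\mathsf R$ |
|---|---|---|
| $\mathrm I$ | $\mathrm{II}_1$ | $\mathrm{II}'_1$ |
| $\mathrm{II}_n$ | $\mathrm{II}_{n+1}$ | $\mathrm{III}_{2n-1,\,2n+1}$ |
| $\mathrm{II}'_n$ | $\mathrm{III}_{2n+1,\,2n-1}$ | $\mathrm{II}'_{n+1}$ |
| $\mathrm{III}_{a,d}$ | $\mathrm{III}_{a+d+3,\,d}$ | $\mathrm{III}_{a,\,a+d+3}$ |

The first table shows the following.

* (a) Each of $z,z'$ has only odd entries, and has entries of both signs.
* (b) $|z_i-z'_i|\le6$ for all $i$.
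* (c) If a positive entry is followed cyclically by a negative entry, their absolute values differ.

By (a), each neighbourhood of $u$ is nonempty and has at most three vertices. If it is not acyclic, it is an oriented triangle $\{i,j,w\}$. By (c), its weights are $(2,e,f)$ with $e>f$. Successive mutations $(e,f)\mapsto(f,2f-e)$ decrease these weights until the triangle becomes acyclic. So $u$ splits the quiver.

In an oriented triangle $\{u,i,j\}$, the weight opposite $u$ is $2<p$. In an oriented triangle $\{u,i,w\}$, the numbers $z_i,z'_i$ have opposite signs, so $|z'_i|\le5$ by (b). The weight opposite $u$ is then at most $5q<|b_{wu}|$, by (8).

Thus $u$ is an exit. The same argument applies to $w$. ∎

For $p,q,c>0$, the mutation rule gives
$$\mu_uQ(p,q;c)\cong Q(cp-q,\,p;\,c),\qquad \mu_wQ(p,q;c)\cong Q(q,\,cq-p;\,c),\tag{9}$$
whenever the new parameters are positive.

**Proposition 4.5.** *Let $m\ge2$. If $Q_m$ is mutation equivalent to $Q(p',q';c')$ with $p',q',c'>2$, then $c'=288m^2-74$.*

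*Proof.* Put $a_0=4m+2$, $a_1=4m-2$ and $c=288m^2-74=18a_0a_1-2$. Extend the sequence in both directions by $a_{j+1}+a_{j-1}=ca_j$.

We have $a_2>c$ and $a_{-1}>c$, and the sequence increases outwards from these terms. By (9), the family
$$\mathcal L=\{Q(a_j,a_{j+1};c):j\in\mathbb Z\}$$
is closed under mutation at $u$ and $w$, up to isomorphism.

Every member $Q(p,q;c)$ of $\mathcal L$ satisfies (8). For $j=0$, we have $c-\kappa pq\ge9pq-2$. For $j\ne0$, we have $\min(p,q)\ge6$ and $\max(p,q)>c$, so $\kappa pq-c>5\max(p,q)$.

Take a shortest mutation sequence from a member of $\mathcal L$ to a quiver isomorphic to $Q(p',q';c')$. Its quivers are pairwise non-isomorphic. Suppose it is nonempty. Then it starts with a mutation in $\{1,2,3\}$.

The target has a unique Markov triangle, and each outside vertex has all its arrows to that triangle or all its arrows from it. By Lemma 4.4, the sequence cannot stay in $\{1,2,3\}$. Its first mutation at $u$ or $w$ is at an exit, and so produces a generalized fork. By Proposition 4.3, the final quiver has no Markov triangle. This is a contradiction.

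So $Q(p',q';c')$ is isomorphic to a member of $\mathcal L$. The weight of the edge disjoint from the Markov triangle gives $c'=c$. ∎

## 5. Proof of Theorem A

**Parts (2) and (3).** Mutating $Q_*$ at $u$ and then at $w$ gives a quiver isomorphic to $Q(2,6;2)$. By (9), further mutations give $Q(4m-2,4m+2;2)$ for every $m\geq1$. Theorem 3.1 turns a seed with this quiver into a seed with quiver
$$Q\bigl(4m+2,\,4m-2;\,18(16m^2-4)-2\bigr)=Q_m$$
and the same upper bound. By (U2), these upper bounds are the upper cluster algebras. This proves (2).

The opposite of $Q(p,q;c)$ is isomorphic to $Q(q,p;c)$. So Proposition 4.5 proves (3).

**Part (1).** The ring $\mathcal U$ is an intersection of normal domains, so it is normal. We prove finite generation by an open cover, as in [M1].

Use a seed $\Sigma$ with quiver $Q_*$. Its relations
$$x_ux_u^*=1+x_w^2X^2,\qquad x_wx_w^*=1+x_u^2X^2$$
show that a prime ideal contains at most one of $x_u,x_w,X$. Hence $Xx_u$, $Xx_w$ and $x_ux_w$ generate the unit ideal. It suffices to prove that the three localizations are finitely generated.

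Localization commutes with finite intersections, and $L_k[x_k^{-1}]\supseteq L_0$. So the first two localizations are $L_0\cap L_w$ and $L_0\cap L_u$. These are finitely generated by (U1).

The third is $\mathcal U_1=L_0\cap L_1\cap L_2\cap L_3$. By Step 3 of Theorem 3.1, it contains
$$S=\mathbb C[x_u^{\pm1},x_w^{\pm1},x_i,y_i,\ell_i\ (i=1,2,3)].$$
It therefore contains the normalization $\overline S$, which is finitely generated.

Let $\mathcal O$ be the localization of $\overline S$ at a prime of height one. If all $x_i$ and $y_i$ were non-units, (1) would show that its residue field has transcendence degree at most two, rather than four.

If some $x_i$ is a unit, then at least two are, by (1), and $\mathcal O$ is adapted to $\Sigma$ by (2). If some $y_i$ is a unit, then $\mathcal O$ is adapted to $\Sigma'$, by (4) and (5). In both cases $\mathcal O\supseteq\mathcal U[(x_ux_w)^{-1}]=\mathcal U_1$. Intersecting over all such $\mathcal O$ gives $\mathcal U_1=\overline S$.

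**Part (4).** Let $\Sigma$ now be any seed of any of our structures. Inverting its cluster variables in $\mathcal U$ gives $L_0$, so its torus is open in $V$.

Let $\mathfrak p$ be a prime of height one. Then $\mathcal U_{\mathfrak p}$ is the intersection of the localizations at $\mathcal U\setminus\mathfrak p$ of the six Laurent rings of $\Sigma$. A discrete valuation ring is a maximal proper subring of its fraction field, so one of these six localizations equals $\mathcal U_{\mathfrak p}$. Thus the six tori cover $V$ outside codimension two.

The form $\Omega_\Sigma=\bigwedge_j d\log x_j$ changes only by a sign under mutation. So it extends to a nowhere vanishing form on the smooth locus. That locus is log Calabi–Yau by [GHK, Lemma 1.4].

A Laurent monomial lies in $L_k$ only if its exponent of $x_k$ is nonnegative. Therefore $L_0^\times\cap\mathcal U$ consists of the nonzero scalar multiples of the ordinary monomials in the cluster. In particular, $\mathcal U^\times=\mathbb C^\times$. Any two forms $\Omega_\Sigma$ differ by a unit, hence by a scalar.

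The same description shows that the torus determines the cluster, up to order and scalars. It also determines the rings
$$\mathcal U[x_j^{-1}:j\ne k]=L_0\cap L_k.$$
By (U1), the part of this ring of degree $-1$ in $x_k$ is $x_k^{-1}E_k\,\mathbb C[x_j^{\pm1}:j\ne k]$. This determines $E_k$ up to a unit, and hence the $k$-th column of the exchange matrix up to sign. The matrix is skew-symmetric with no zero off the diagonal, so it is determined up to one global sign.

Thus a cluster torus in $V$ determines its quiver up to isomorphism and reversal. The assertion about automorphisms follows from (3). ∎

## 6. Proof of Theorem B

We use right modules and read paths from left to right. Let $J$ have $n\ge2$ simple modules, and put $d=\dim J$. All Cartan entries of $J$ are positive, so $d\ge4$. We have
$$A=\begin{pmatrix}\mathbb C&J\\0&J\end{pmatrix},\qquad A/Ae_uA=J.$$

The cluster category $\mathcal C$ is Hom-finite and 2-Calabi–Yau, with $\operatorname{End}T=A$ [Am, KY]. Write $H=\operatorname{Hom}_{\mathcal C}(T,-)$, and let $g(Y)$ be the index of $Y$ with respect to $T$. We use three standard facts.

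* Rigid objects of $\mathcal C$ correspond to two-term presilting complexes over $A$. The complex of $Y$ has class $g(Y)$ and cokernel $HY$. Summands in $\operatorname{add}T[1]$ correspond to shifted projectives. This identifies the cluster-tilting, two-term silting and support τ-tilting exchange graphs [AIR, §§3–4].
* A minimal two-term presilting complex has no common summand in its two terms, and its differential has an open orbit; see [HL, Lemma 6.8 and the preceding discussion].
* Suppose $Y$ has no summand in $\operatorname{add}T[1]$, and $0\to HY\to\nu P^0\to\nu P^1$ is a minimal injective copresentation, where $\nu$ is the Nakayama functor. Then $g(Y[-1])=[P^1]-[P^0]$ [Pa, §2].

**Step 1: a sign on components.** The proof of [HL, Proposition 5.1] gives a linear form $\sigma$ on $K_0(\operatorname{proj}J)$ with two properties. It is positive on nonzero projectives. On the indecomposable summands of any two-term silting complex, its values are nonzero and have a common sign. Extend $\sigma$ to $K_0(\operatorname{proj}A)$ by $\sigma[P_u]=0$.

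The functor $F=-\otimes_AJ$ is full on projectives and takes $A$ to $J$. So it takes two-term silting complexes to two-term silting complexes. For a two-term silting complex $Z$ over $A$, let $\varepsilon(Z)$ be the sign of $FZ$.

If $Z_0$ is an indecomposable summand of $Z$, then either $FZ_0=0$ or $\sigma[Z_0]$ has sign $\varepsilon(Z)$. In the first case $[Z_0]\in\mathbb Z[P_u]$. The classes of the summands are linearly independent [AIR, Theorem 5.1], so this happens for at most one summand.

Adjacent silting complexes share $n\ge2$ summands. Hence $\varepsilon$ is constant on components. Clearly $\varepsilon(T)=+$.

**Step 2: the signs of the shifts.** An $A$-module is a triple $(E,N,\phi)$, where $E$ is a vector space, $N$ is a $J$-module and $\phi:E\to N$ is linear. The projectives and injectives are
$$P_u=(\mathbb C,J,1),\qquad P:=\bigoplus_{i\ne u}P_i=(0,J,0),$$
$$\nu P_u=(\mathbb C,0,0),\qquad \nu P\cong(J,J,\mathrm{id}).$$
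The last isomorphism holds because $J$ is basic and self-injective.

Let $Y$ be rigid, with
$$g(Y)=a[P_u]-b[P],\qquad a\ge2b\ge0,\quad a>0,$$
and put $r=a-b>0$. We claim that
$$g(Y[-1])=(dr-a)[P_u]-r[P].\tag{10}$$

The differential of the complex of $Y$ is an element
$$f\in\operatorname{Hom}_A(P^b,P_u^a)=\operatorname{Hom}_J(J^b,J^a).$$
Consider the condition that the linear map $\mathbb C^a\oplus J^b\to J^a$, given by the standard inclusion and $f$, be injective. It says that $f$ is injective and that $\operatorname{coker}f$ has injective structure map. This condition is open and invariant under isomorphisms of complexes.

It is also nonempty. Since $r\le a\le2r\le dr$, we can choose $a$ linearly independent elements of $J^r$ that include a free basis. They define a surjection $J^a\to J^r$ with kernel isomorphic to $J^b$, and the inclusion of this kernel satisfies the condition.

As $f$ has an open orbit, it satisfies the condition. So $Y$ has no summand in $\operatorname{add}T[1]$. The injection $J^b\to J^a$ splits, and therefore $HY=(\mathbb C^a,J^r,\phi)$ with $\phi$ injective. Its minimal injective resolution is
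$$0\to HY\to(\nu P)^r\to(\nu P_u)^{dr-a}\to0.$$
This proves (10).

Since $dr-a\ge(d-2)r\ge2r>0$, the calculation can be repeated. Start with the summand $T_u$, for which $(a,b)=(1,0)$. For every $k\ge1$ we get
$$g(T_u[-k])=a_k[P_u]-b_k[P]\qquad\text{with } b_k>0.$$
So $\sigma$ is negative on this class, and $\varepsilon(T[-k])=-$.

Thus $T$ and $T[-k]$ lie in different components for every $k\ge1$. The shift is an automorphism of the cluster-tilting graph. Hence all the $T[k]$, $k\in\mathbb Z$, lie in different components. ∎

**Example.** Take the Markov quiver with arrows $a_1,a_2:1\to2$, $\ b_1,b_2:2\to3$ and $c_1,c_2:3\to1$, with Labardini-Fragoso's potential
$$W=a_1b_1c_1+a_2b_2c_2-a_1b_2c_1a_2b_1c_2.$$
Its completed Jacobian algebra is weakly symmetric, and all its Cartan entries equal $4$; see [La] and [Fe, §1.4]. Theorem B applies, with $\dim A=1+36+36=73$.

## References

[AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).

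[Am] C. Amiot, *Cluster categories for algebras of global dimension 2 and quivers with potential*, Ann. Inst. Fourier 59 (2009).

[BBH] A. Beineke, T. Brüstle, L. Hille, *Cluster-cyclic quivers with three vertices and the Markov equation*, Algebr. Represent. Theory 14 (2011).

[BDP] T. Brüstle, G. Dupont, M. Pérotin, *On maximal green sequences*, IMRN (2014).

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III: Upper bounds and double Bruhat cells*, Duke Math. J. 126 (2005).

[CL] P. Cao, F. Li, *Uniform column sign-coherence and the existence of maximal green sequences*, J. Algebraic Combin. 50 (2019).

[Co] A. Corti, *Cluster varieties and toric specializations of Fano varieties*, arXiv:2304.04141.

[DWZ] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).

[Fe] J. Fei, *Syzygy transformations of cluster characters and geometric twists*, arXiv:2609.10090.

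[FN] S. Fomin, S. Neville, *Long mutation cycles*, arXiv:2304.11505.

[GHK] M. Gross, P. Hacking, S. Keel, *Birational geometry of cluster algebras*, Algebr. Geom. 2 (2015).

[HL] P. He, B. Le, *Exchange graphs and τ-tilting complexes of surface rigid algebras*, arXiv:2610.41703.

[KY] B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011).

[La] S. Ladkani, *On Jacobian algebras from closed surfaces*, arXiv:1207.3778.

[M1] G. Muller, *Locally acyclic cluster algebras*, Adv. Math. 233 (2013).

[M2] G. Muller, *The existence of a maximal green sequence is not invariant under quiver mutation*, Electron. J. Combin. 23 (2016).

[NZ] T. Nakanishi, A. Zelevinsky, *On tropical dualities in cluster algebras*, Contemp. Math. 565 (2012).

[Pa] Y. Palu, *Cluster characters for 2-Calabi–Yau triangulated categories*, Ann. Inst. Fourier 58 (2008).

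[Pl] P.-G. Plamondon, *Generic bases for cluster algebras from the cluster category*, IMRN (2013).

[Se] A. Seven, *Maximal green sequences of skew-symmetrizable 3×3 matrices*, Linear Algebra Appl. 440 (2014).

[Te] H. U. Terland, *Reduction techniques to identify connected components of mutation quivers*, arXiv:2109.11464.

[Wa] M. Warkentin, *Exchange graphs via quiver mutation*, dissertation, TU Chemnitz, 2014.

[Yu] T. Yurikusa, *Density of g-vector cones from triangulated surfaces*, IMRN (2020).

[Zh] Y. Zhou, *Cluster structures and subfans in scattering diagrams*, SIGMA 16 (2020), 013.
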